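\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{{\rm Pr}}
\def\E{{\rm E}}
\def\C{\mathrm{C}}
\def\V{\mathrm{V}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\allowdisplaybreaks[1]

\begin{document}
\title{The Second-Order Term for Gaussian Degraded Relay Channels with Non-Vanishing Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast the optimal coding rate of the Gaussian degraded relay channel approaches the $\varepsilon$-capacity under expected power constraints. Fong and Tan found the $\varepsilon$-capacity and placed the second-order term between $-O(n^{4/5})$ and $O(\sqrt n\log n)$. Let $P_1,P_2$ be the powers of the source and the relay, and let $N_2,N_3$ be the variances of the noises added at the relay and the destination. If $P_1N_3\ne P_2N_2$, we show that the term equals $-\sqrt{V_\varepsilon\, n\log n}+O(\sqrt n)$ for an explicit $V_\varepsilon>0$. If $P_1N_3=P_2N_2$, no expansion of this form holds, and the term is $-\Theta(n^{5/9}(\log n)^{4/9})$. The achievability part uses tree codes with slowly varying block lengths and a weak signal layer that the relay treats as redundancy until it has decoded and as a beamforming signal afterwards. The converse part for $P_1N_3=P_2N_2$ shows that the relay must be able to estimate the source's codeword with a short delay, and that this ability costs rate.
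\end{abstract}

\section{Introduction}
This paper studies the Gaussian degraded relay channel (RC) of Cover and El~Gamal~\cite{CEG}. A source (node~1) communicates with a destination (node~3) with the help of a relay (node~2) over the channel
\begin{equation}
Y_2=X_1+Z_2,\qquad Y_3=X_2+Y_2+Z_3, \label{channel}
\end{equation}
where $Z_2\sim\mathcal N(0,N_2)$ and $Z_3\sim\mathcal N(0,N_3)$ are independent. With $\C(x)\triangleq\frac12\log(1+x)$, the capacity for powers $P_1$ and $P_2$ is
\[
C(P_1,P_2)=\max_{0\le\alpha\le1}\min\left\{\C\Big(\frac{\alpha P_1}{N_2}\Big),\C\Big(\frac{P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}}{N_2+N_3}\Big)\right\}.
\]
Fong and Tan~\cite{FT} proved that under expected power constraints the $\varepsilon$-capacity is $C_\varepsilon=C(\frac{P_1}{1-\varepsilon},\frac{P_2}{1-\varepsilon})$. They also considered the second-order term $\theta_{n,\varepsilon}$, the amount by which the logarithm of the largest message size at blocklength $n$ exceeds $nC_\varepsilon$, and showed that
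\begin{equation}
-O(n^{4/5})\le\theta_{n,\varepsilon}\le O(\sqrt n\log n). \label{old}
\end{equation}
They left the order of $\theta_{n,\varepsilon}$ open, and \eqref{old} does not determine its sign.

The difficulty is specific to multi-hop channels. A relay that decodes before it forwards needs the message to be cut into blocks. Short blocks each pay their own backoff from capacity, while long blocks leave a node idle at either end of the transmission. Balancing the two losses in the classical scheme suggests a total of at least $n^{2/3}$. The question is how much of this loss is unavoidable.

\subsection{Main Contributions}
We determine the order of $\theta_{n,\varepsilon}$ for all parameters. When $P_1N_3\ne P_2N_2$, we also determine the constant:
\[
\theta_{n,\varepsilon}=-\sqrt{V_\varepsilon\,n\log n}+O(\sqrt n),
\]
with $V_\varepsilon$ given in Theorem~\ref{main}. When $P_1N_3=P_2N_2$, which includes the symmetric channel with $P_1=P_2$ and $N_2=N_3$, we prove that
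\[
\theta_{n,\varepsilon}=-\Theta\big(n^{5/9}(\log n)^{4/9}\big).
\]
Thus the need to relay causally changes the order of the second-order term exactly when $P_1N_3=P_2N_2$.

\subsection{Related Work}
To our knowledge, \eqref{old} has not been improved for general parameters. Fong and Tan~\cite{FT2} later proved the strong converse under peak power constraints. For the point-to-point Gaussian channel under an expected power constraint, Yang, Caire, Durisi and Polyanskiy~\cite{YCDP} found a second-order term of order $-\sqrt{n\log n}$. We use their on--off power control, and the converse for $P_1N_3<P_2N_2$ is a direct consequence of their theorem. Truong, Fong and Tan~\cite{TFT} showed that feedback removes almost all of that backoff. Exact second-order results are known for some one-hop Gaussian networks, for example~\cite{ST,Tan26}.

Several of our tools are borrowed. A relay that listens until it can decode appears in dynamic decode-forward for fading channels~\cite{AES,MOT}, and joint decoding of the message and the relay's decision time appears in~\cite{KC}. Stopping an information density at a threshold follows~\cite{PPV11}. Tree codes and change-of-measure converses were used for point-to-point streaming by Lee, Tan and Khisti~\cite{LTK1,LTK2}. The closeness of the output of a good code to the Gaussian law was studied in~\cite{PV}.

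\subsection{Paper Outline}
Section~\ref{secModel} formulates the problem and states the main result. Section~\ref{secPrelim} collects preliminaries. Sections~\ref{secAch} and~\ref{secConv} prove the achievability and converse parts. Two routine calculations are in the appendices.

\subsection{Notation}
Logarithms are natural. We write $\phi_v$ for the density of a vector of i.i.d.\ $\mathcal N(0,v)$ entries, $\Phi$ for the standard normal distribution function, and $x^t=(x_1,\ldots,x_t)$. Implied constants depend only on $(\varepsilon,P_1,P_2,N_2,N_3)$, and $n$ is always sufficiently large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-a})$ for every fixed $a$.

\section{Gaussian Degraded Relay Channel and Its Second-Order Term}\label{secModel}
The channel \eqref{channel} is used $n$ times with independent noises, and $P_1,P_2,N_2,N_3$ are positive.

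\begin{Definition}
An $(n,M,P_1,P_2,\varepsilon)$-code has a message $W$ uniform on $\{1,\ldots,M\}$, a source codeword $X_1^n$ that is a function of $W$, relay symbols $X_{2,k}$ that are functions of $Y_2^{k-1}$, and an estimate $\hat W$ that is a function of $Y_3^n$. It satisfies $\Pr\{\hat W\ne W\}\le\varepsilon$ and $\E\|X_i^n\|^2\le nP_i$ for $i\in\{1,2\}$.
\end{Definition}

\begin{Definition}
Let $M^*(n,\varepsilon,P_1,P_2)$ be the largest $M$ for which such a code exists. The \emph{second-order term} is $\theta_{n,\varepsilon}\triangleq\log M^*(n,\varepsilon,P_1,P_2)-nC_\varepsilon$.
\end{Definition}

\begin{Definition}
The relay is \emph{strong} if $P_1N_3<P_2N_2$, \emph{weak} if $P_1N_3>P_2N_2$, and \emph{critical} if $P_1N_3=P_2N_2$.
\end{Definition}

Put $Q_i\triangleq P_i/(1-\varepsilon)$, $N\triangleq N_2+N_3$ and $\nu\triangleq N_3/N$. For a strong or critical relay, let $\kappa\triangleq0$. For a weak relay, let $\kappa$ be the unique positive solution of
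\begin{equation}
\frac{Q_1-\kappa^2Q_2}{N_2}=\frac{Q_1+Q_2+2\kappa Q_2}{N}. \label{kappa}
\end{equation}
Note that \eqref{kappa} also holds for a critical relay. Define
\[
s\triangleq\frac{Q_1-\kappa^2Q_2}{N_2},\qquad \omega\triangleq\frac{\kappa N}{N_2+\kappa N},\qquad \V(x,y)\triangleq\frac{xy\,(2+(2-y)x)}{2(1+x)^2}.
\]
The maximum in $C(Q_1,Q_2)$ is attained at $\alpha=1-\kappa^2Q_2/Q_1$, so $C_\varepsilon=\C(s)$. We abbreviate $C_\varepsilon$ to $C$.

\begin{Theorem}\label{main}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] If the relay is strong, then $\theta_{n,\varepsilon}=-\sqrt{\V(s,1)\,n\log n}+O(\sqrt n)$.
\item[(ii)] If the relay is weak, then $\theta_{n,\varepsilon}=-\omega\sqrt{\V(s,\nu)\,n\log n}+O(\sqrt n)$.
\item[(iii)] If the relay is critical, then there are constants $c_0,c_1>0$ such that for all sufficiently large $n$,
\[
-c_1n^{5/9}(\log n)^{4/9}\le\theta_{n,\varepsilon}\le-c_0n^{5/9}(\log n)^{4/9}.
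\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The quantity $\V(s,1)$ is the usual Gaussian dispersion. The smaller quantity $\V(s,\nu)$ is the part of the variance of the destination's information density that remains after conditioning on the inputs and on $Z_2$. The factor $\omega$ is the weight of the destination's cut in the cut-set bound. In case~(ii), the noise $Z_2$ causes no fluctuation at this order, because the relay observes it and compensates by adapting its power.
\end{Remark}

\begin{Remark}
The exponent in (iii) arises as follows. Suppose the relay builds up and then releases a backlog of $\zeta n$ nats. By concavity, this costs the destination about $\zeta^2n$ nats. The loss is repaid by a correlation of order $\zeta^2$ between the inputs, which costs the first hop $\zeta^4n$ nats. The backlog allows a decoding delay of order $\zeta n$, which costs the first hop $\sqrt{n\log n/\zeta}$ nats. These two costs are equal when $\zeta^9=(\log n)/n$.
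\end{Remark}

\begin{Remark}
We do not determine the leading constant in (iii), and we make no claim about peak power constraints. Unlike the converse in~\cite{FT}, ours uses the absence of feedback.
\end{Remark}

\section{Preliminaries}\label{secPrelim}
\subsection{Tail Bounds}
The first lemma is a standard inequality of Bernstein type (cf.~\cite{LM}).

\begin{Lemma}\label{tail}
Let $\xi=\sum_k(a_kG_k+c_k(G_k^2-1))$ have variance $v$, where the $G_k$ are i.i.d.\ standard normal and $|c_k|\le c$. Then $\Pr\{\pm\xi\ge x\}\le\exp(-x^2/(2v+4cx))$ for $x>0$.
\end{Lemma}
\begin{IEEEproof}
For $2c|\lambda|<1$, direct integration gives
\[
\log\E e^{\lambda\xi}=\sum_k\Big(\frac{\lambda^2a_k^2}{2(1-2\lambda c_k)}-\frac12\log(1-2\lambda c_k)-\lambda c_k\Big)\le\frac{\lambda^2v}{2(1-2c|\lambda|)}.
\]
Apply Markov's inequality with $|\lambda|=x/(v+2cx)$.
\end{IEEEproof}

For independent $X\sim\mathcal N(0,S)$ and $Z\sim\mathcal N(0,N')$, the information density $\log(\phi_{N'}(Z)/\phi_{N'+S}(X+Z))$ has mean $\C(S/N')$. Once centered, it is half the difference of two squared standard normals. Diagonalization puts it in the form of Lemma~\ref{tail} with $c=1/2$ and $v\le1$. The bound on the moment generating function is uniform in $S$, so it can be iterated when each $S$ depends on the past. Hence a sum $\xi$ of $m$ such centered terms satisfies
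\begin{equation}
\Pr\{|\xi|\ge x\}\le2e^{-x^2/(2m+2x)},\qquad\text{and so}\qquad|\xi|\le\sqrt m\log n+\log^2n\ \text{ w.o.p.} \label{conc}
\end{equation}

We also use the Berry--Esseen theorem~\cite[Ch.~XVI.5]{Feller}. For independent centered variables with total variance $v$ and total third absolute moment $T$, the distribution function of the normalized sum is within $6T/v^{3/2}$ of $\Phi$.

\subsection{Divergence Bounds}
\begin{Lemma}\label{div}
The following hold.
\begin{enumerate}
\item[(a)] For probability measures $p,q$ and an event $\mathcal E$, we have $p(\mathcal E)\le(D(p\|q)+\log2)/\log(1/q(\mathcal E))$.
\item[(b)] If $\E e^{-\Theta}\le1$, then $\E|\Theta|\le\E\Theta+2$.
\item[(c)] If $Y\in\mathbb R^m$ and $\E\|Y\|^2=mv(1+x)$, then $D(p_Y\|\phi_v)$ is at least $\frac m2(x-\log(1+x))$ and at least $\|\E Y\|^2/(2v)$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Part (a) is data processing, (b) follows from $|\Theta|\le\Theta+2e^{-\Theta}$, and (c) follows from the maximum entropy property of the Gaussian law.
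\end{IEEEproof}

For any code, define
\[
\imath_2\triangleq\log\frac{\phi_{N_2}(Z_2^n)}{\phi_{N_2(1+s)}(Y_2^n-\kappa X_2^n)},\qquad
\imath_3\triangleq\log\frac{\phi_N(Z_2^n+Z_3^n)}{\phi_{N(1+s)}(Y_3^n)}.
\]
The next lemma is a form of the meta-converse~\cite{PPV10}.

\begin{Lemma}\label{meta}
For $i\in\{2,3\}$, we have $\Pr\{\hat W=W,\ \imath_i<\log M-\log n\}\le1/n$.
\end{Lemma}
\begin{IEEEproof}
Consider the probability measure $e^{-\imath_i}\,\mathrm d\Pr$. Given $W$ and the past, $Y_{2,k}$ has law $\mathcal N(\kappa X_{2,k},N_2(1+s))$ if $i=2$, and $Y_{3,k}$ has law $\mathcal N(0,N(1+s))$ if $i=3$. In both cases $Y_3^n$ is independent of $W$, so $\{\hat W=W\}$ has measure $1/M$. On the event in the lemma, $e^{\imath_i}\le M/n$.
\end{IEEEproof}

\subsection{Power Control and Derandomization}
\begin{Lemma}\label{reduce}
Suppose that for each large $n$ there is a random length-$n$ code with $M_n$ messages in which the relay's energy never exceeds $n^2$. Suppose that, averaged over the code, the error probability is $O(n^{-1/2})$, $\E\|X_1^n\|^4\le n^4$, and $\E\|X_i^n\|^2\le nQ_i+O(\sqrt n)$ for $i\in\{1,2\}$. Then there is a constant $K$ such that $M^*(n,\varepsilon,P_1,P_2)\ge M_m$ for $m=n-\lceil K\sqrt n\rceil$.
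\end{Lemma}
\begin{IEEEproof}
Draw $n^6$ independent codes of length $m$, and call the first $\lceil(1-\varepsilon+K'/\sqrt n)n^6\rceil$ of them active. By Chebyshev's inequality, we can fix a draw in which, averaged over the active codes, the error probability exceeds its mean by at most $1/n$ and each energy exceeds its mean by at most $1$.

A message of the new code is a code index together with one of $M_m$ messages. The source first sends the index, repeating each binary digit $\lceil\log^2n\rceil$ times with amplitude $\pm1$. Both other nodes recover it w.o.p. The nodes then use that code if it is active, and are silent otherwise. The error probability is at most $\varepsilon$ if $K'$ is large. The expected energy of node $i$ is at most
\[
(1-\varepsilon+2K'/\sqrt n)\big(nQ_i-KQ_i\sqrt n+O(\sqrt n)\big)+O(\log^3n),
\]
which is at most $nP_i$ if $K$ is then chosen large.
\end{IEEEproof}

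\section{Achievability Proof of Theorem~\ref{main}}\label{secAch}
Shortening the blocklength by $O(\sqrt n)$ costs $O(\sqrt n)$ nats. It therefore suffices to construct random codes of the claimed sizes that satisfy the hypotheses of Lemma~\ref{reduce}. Sections~\ref{blocks} and~\ref{dest} are common to the three cases. In each case the source will satisfy $\E\|X_1^n\|^2\le nQ_1$ and $\E\|X_1^n\|^4=O(n^2)$ by construction.

\subsection{Blocks, Submessages and Tree Codebooks}\label{blocks}
The parameters are a rate $R\in[C/2,C]$ and a slope $\zeta\in[n^{-1/4},1]$. Let $d(t)\triangleq n-t$ for a strong relay and $d(t)\triangleq\min\{t,n-t\}$ otherwise. Define the backlog profile and the nominal rates at the destination by
\[
\Gamma(t)\triangleq\sqrt n+\zeta d(t),\qquad r_k\triangleq R+\Gamma(k-1)-\Gamma(k).
\]
Then $|r_k-R|\le\zeta$ and
\begin{equation}
\sum_{k>t}r_k=R(n-t)+\Gamma(t)-\sqrt n. \label{sumr}
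\end{equation}
Let $K_0\triangleq20(C+1)$ and $t_0\triangleq0$. Set $t_\ell\triangleq t_{\ell-1}+\lceil\Gamma(t_{\ell-1})/K_0\rceil$ for as long as this is at most $n$, and extend the last block so that $t_B=n$. Block $\ell$ consists of the $b_\ell$ times in $(t_{\ell-1},t_\ell]$. Appendix~\ref{appA} shows that for $t\in[t_{\ell-1},t_\ell]$,
\begin{equation}
\frac{\Gamma(t)}{2K_0}\le b_\ell\le\frac{3\Gamma(t)}{K_0},\qquad b_{\ell+1}\ge\frac{b_\ell}2,\qquad B=O\Big(\frac{\log n}\zeta\Big),\qquad\sum_{\ell>j}\sqrt{b_\ell}=O\Big(\sqrt{\frac{n-t_j}\zeta}\Big). \label{blockfacts}
\end{equation}
Call block $\ell$ \emph{final} if $t_\ell>n-\sqrt n/R$. The final blocks have total length $O(\sqrt n)$. The message is $W=(W_1,\ldots,W_B)$, where $W_\ell$ takes $M_\ell\le e^{Rb_\ell}$ values and $M_\ell=1$ for final blocks.

For each block $\ell$, each layer $i\in\{0,1,2\}$ and each prefix $w^{\ell-i}$ (empty if $\ell\le i$), draw an independent codeword of $b_\ell$ i.i.d.\ standard normal entries. Write $U_k^{(i)}(w)$ for the layer-$i$ entry used at time $k$ by message $w$, and omit $w$ when it is the true message. For a strong relay only, each layer-$0$ codeword is conditioned to have squared norm in $[b_\ell-1,b_\ell]$. This event has probability of order $b_\ell^{-1/2}$, so the conditioning multiplies the density of a codeword by at most $n$.

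\subsection{The Ideal Run and Decoding at the Destination}\label{dest}
The relay will decode prefixes by threshold tests. A \emph{false alarm} occurs if an incorrect prefix passes a test. A \emph{miss} occurs if the true prefix has not passed by the time the relay needs it. The relay falls silent for good if it lacks a prefix that it needs, or if its next symbol would raise its energy above $n^2$.

We analyze the \emph{ideal run}, in which incorrect prefixes are ignored, there is no energy cap, and a genie supplies the true prefix after a miss. In each case, false alarms will have probability $O(n^{-2})$ and the ideal relay will have expected energy $O(n)$. Hence the actual expected energy exceeds the ideal one by at most $O(1)$. By Markov's inequality, the two runs differ with probability at most that of a miss plus $O(1/n)$.

A \emph{state} $\sigma$ is a list of coefficients $a_k^{(i)}$, and each case will specify a set of at most $n^B$ states. Define the scores
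\[
\jmath_k(w,\sigma)\triangleq\log\frac{\phi_N\big(Y_{3,k}-\sum_ia_k^{(i)}U_k^{(i)}(w)\big)}{\phi_{N+S_k}(Y_{3,k})},\qquad S_k\triangleq\sum_i\big(a_k^{(i)}\big)^2.
\]
The destination looks for a unique $w$ such that, for some state $\sigma$,
\begin{equation}
\sum_{k>t_{j+1}}\jmath_k(w,\sigma)\ge\sum_{\ell\ge j}\log M_\ell+(2B+3)\log n\qquad\text{for every non-final }j. \label{desttest}
\end{equation}

\begin{Lemma}\label{destlemma}
In the ideal run, the error probability is at most $n^{-2}$ plus the probability that no state $\sigma$ satisfies
\begin{equation}
\sum_{k>t}\big(\jmath_k(W,\sigma)-r_k\big)\ge-\Gamma(t)/2\qquad\text{for all }t\in\{t_1,\ldots,t_B\}. \label{suffix}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
In the ideal run, $Y_3^n$ depends only on the noises and the codewords of $W$. If $w$ first differs from $W$ at index $j$, its codewords after time $t_{j+1}$ are independent of $Y_3^n$. For each fixed $\sigma$, the exponential of the left side of \eqref{desttest} therefore has mean at most $n^B$. (The mean is $1$ for unconditioned codewords.) There are at most $\prod_{\ell\ge j}M_\ell$ such $w$. By Markov's inequality, some incorrect message passes with probability at most $Bn^{-3}$.

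For non-final $j$ we have $\sum_{\ell\ge j}\log M_\ell\le R(n-t_{j-1})-\sqrt n$. By \eqref{sumr} and \eqref{suffix}, the true message passes if
\[
R(b_j+b_{j+1})+(2B+3)\log n\le\Gamma(t_{j+1})/2.
\]
By \eqref{blockfacts}, the first term is at most $\frac9{20}\Gamma(t_{j+1})$ and the second is $o(\sqrt n)$.
\end{IEEEproof}

\subsection{The Weak Relay}
Let
\[
\zeta\triangleq n^{-1/4},\qquad\mu\triangleq\sqrt{\V(s,\nu)\,n\log n},\qquad R\triangleq C-\omega\mu/n,
\]
and let $M_\ell\triangleq\lfloor e^{Rb_\ell}\rfloor$ for non-final $\ell$. The message then carries at least $nC-\omega\mu-O(\sqrt n)$ nats.

\subsubsection{Superposition at the Source}
Put $\Pi(x)\triangleq N_2(e^{2x}-1)$, $\delta_\ell\triangleq b_\ell^{-1/2}\log^2n$ and $\Pi_\ell^\pm\triangleq\Pi(R\pm\delta_\ell)$. Since $\Pi(C)=Q_1-\kappa^2Q_2<Q_1$, the source can send in block $\ell$
\[
X_{1,k}=\sqrt{\Pi_\ell^-}\,U_k^{(0)}+\sqrt{\Pi_\ell^+-\Pi_\ell^-}\,U_k^{(1)}+\sqrt{Q_1-\Pi_\ell^+}\,U_k^{(2)}.
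\]
Layer $0$ alone does not quite suffice to decode $W_\ell$. The weak layer $1$ of the next block supplies the rest.

\subsubsection{Sequential Decoding at the Relay}
Knowing $W^{\ell-1}$, the relay subtracts layers $1$ and $2$ from $Y_{2,k}$ in block $\ell$, and layer $2$ in block $\ell+1$. Call the result $Y_k'$. For each candidate $w_\ell$ and each $\tau=0,\ldots,b_{\ell+1}$, it computes
\begin{equation}
\sum_{k=t_{\ell-1}+1}^{t_\ell}\log\frac{\phi_{N_2}\big(Y_k'-\sqrt{\Pi_\ell^-}\,U_k^{(0)}(w)\big)}{\phi_{N_2+\Pi_\ell^-}(Y_k')}
+\sum_{k=t_\ell+1}^{t_\ell+\tau}\log\frac{\phi_{N_2+\Pi_{\ell+1}^-}\big(Y_k'-\sqrt{\Pi_{\ell+1}^+-\Pi_{\ell+1}^-}\,U_k^{(1)}(w)\big)}{\phi_{N_2+\Pi_{\ell+1}^+}(Y_k')}. \label{relaytest}
\end{equation}
It stops when some candidate reaches $Rb_\ell+3\log n$. This is done for every $\ell<B$, including final blocks. For an incorrect candidate, the exponential of \eqref{relaytest} has mean $1$. A union bound over candidates and times shows that false alarms have probability $O(n^{-2})$.

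Let $\tau_{\ell+1}$ be the stopping time of the true candidate, capped at $b_{\ell+1}$, and let $\tau_1\triangleq0$. For this candidate, the first sum has mean $Rb_\ell-\delta_\ell b_\ell$. The terms of the second sum are i.i.d., independent of the first sum, and have mean $2\delta_{\ell+1}$. Now $\delta_\ell b_\ell=\sqrt{b_\ell}\log^2n$ and $2\delta_{\ell+1}b_{\ell+1}\ge\sqrt2\,\delta_\ell b_\ell$. By \eqref{conc}, w.o.p.\ the threshold is crossed during block $\ell+1$ and not before it, so there is no miss.

At the stopping time, the second sum is at most the positive part of the initial shortfall plus its largest term in absolute value. The former has mean $\delta_\ell b_\ell+O(\log n)$, and the latter has mean $O(\log n)$ by \eqref{conc}. Wald's identity gives
\[
2\delta_{\ell+1}\E\tau_{\ell+1}\le\delta_\ell b_\ell+O(\log n).
\]
Let $\rho_k\triangleq R+\delta_\ell$ at the first $\tau_\ell$ times of block $\ell$, and $\rho_k\triangleq R-\delta_\ell$ at the remaining times. Summing the last display over $\ell$ yields
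\begin{equation}
\E\sum_k\rho_k\le nR+O(B\log n). \label{wald}
\end{equation}

\subsubsection{Power Adaptation at the Relay}
Let $\hat X_k$ be the part of $X_{1,k}$ that the relay knows before time $k$. It consists of layer $2$ while the relay is listening, and of layers $1$ and $2$ afterwards. Given the past, it has variance $Q_1-\Pi(\rho_k)$. For a target rate $\tilde r_k$ defined below, put $S_k\triangleq N(e^{2\tilde r_k}-1)$ and let the relay send
\[
X_{2,k}=\Bigg(\sqrt{\frac{S_k-\Pi(\rho_k)}{Q_1-\Pi(\rho_k)}}-1\Bigg)\hat X_k.
\]
Given the past, $X_{1,k}+X_{2,k}$ is then $\mathcal N(0,S_k)$, and $X_{2,k}$ has variance $\Psi(\rho_k,\tilde r_k)$, where
\[
\Psi(x,y)\triangleq\Big(\sqrt{N(e^{2y}-1)-\Pi(x)}-\sqrt{Q_1-\Pi(x)}\Big)^2.
\]
Let $\sigma$ list the coefficients of the three layers in $X_{1,k}+X_{2,k}$. Then $\xi_k\triangleq\jmath_k(W,\sigma)-\tilde r_k$ is a centered information density as in \eqref{conc}. Write $\xi_k=\xi_k'+\xi_k''$, where $\xi_k'$ is the average of $\xi_k$ over $Z_{3,k}$. With $s_k=S_k/N$, $A_k=(X_{1,k}+X_{2,k})/\sqrt N$ and $G_{i,k}=Z_{i,k}/\sqrt{N_i}$, we have
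\begin{equation}
\xi_k''=\frac{2\sqrt\nu\,(A_k-s_k\sqrt{1-\nu}\,G_{2,k})G_{3,k}-s_k\nu(G_{3,k}^2-1)}{2(1+s_k)}. \label{xi2}
\end{equation}

Let $n_1$ be the last block boundary not exceeding $n-n^{4/5}$, and let $n_0$ be the preceding one. Blocks have length $O(n^{3/4})$, so $n-n_0\sim n-n_1\sim n^{4/5}$. By time $n_1$ the relay knows $X_1^{n_0}$ and hence $Z_2^{n_0}$. It can therefore compute $F\triangleq\lfloor\sum_{k\le n_0}\xi_k'\rfloor$, which it replaces by $0$ if $|F|>2\sqrt n\log n$. By Jensen's inequality, \eqref{conc} also applies to the $\xi_k'$. So w.o.p.\ no replacement occurs, and $\E F=O(1)$. The target rates are
\[
\tilde r_k\triangleq r_k+\frac\mu n-\frac{F}{n-n_1}\mathbf 1\{k>n_1\}.
\]
The state is determined by $(\tau_2,\ldots,\tau_B,F)$, so there are at most $n^B$ states.

\subsubsection{Calculation of Error Probability}
For $k\le n_0$, the number $s_k=s+O(\zeta)$ is deterministic. Hence the $\xi_k''$ are independent with bounded third moments, and by \eqref{xi2} their variances are $\V(s_k,\nu)=\V(s,\nu)+O(\zeta)$. The Berry--Esseen theorem gives
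\[
\Pr\Big\{\sum_{k\le n_0}\xi_k''<-\mu\Big\}\le\Phi\big(-(1-O(\zeta))\sqrt{\log n}\big)+O(n^{-1/2})=O(n^{-1/2}).
\]
Exclude this event, the replacement of $F$, and the failure of the second bound in \eqref{conc} on any interval of times. For $t\le n/2$, the left side of \eqref{suffix} equals
\[
\Big(\sum_{k\le n_0}\xi_k'-F\Big)+\Big(\sum_{k\le n_0}\xi_k''+\mu\Big)+\sum_{k>n_0}\xi_k-\sum_{k\le t}\xi_k-\frac{\mu t}n.
\]
The two brackets are non-negative. The other terms are $o(\Gamma(t))$, because $\Gamma(t)\ge\max\{\sqrt n,\,n^{1/8}\sqrt{d(t)},\,\zeta d(t)\}$ and $\mu/n=o(\zeta)$. For $t>n/2$, the left side of \eqref{suffix} is at least $\sum_{k>t}\xi_k-|F|(n-t)/(n-n_1)$. This is $o(\Gamma(t))$ in absolute value, since $|F|/(n-n_1)=o(\zeta)$. By Lemma~\ref{destlemma}, the error probability is $O(n^{-1/2})$.

\subsubsection{Calculation of Average Power}
By Appendix~\ref{appB}, $\Psi$ is smooth near $(C,C)$ with $\Psi(C,C)=Q_2$. Its partial derivatives $\Psi_x,\Psi_y$ there are positive and satisfy $\Psi_y=\omega(\Psi_x+\Psi_y)$. All the $\rho_k$ and $\tilde r_k$ tend to $C$ uniformly, and
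\[
\sum_k\big((\rho_k-C)^2+(\tilde r_k-C)^2\big)=O\big(B\log^4n+n\zeta^2+\mu^2/n+F^2n^{-4/5}\big)=O(\sqrt n).
\]
By \eqref{sumr}, $\sum_k\tilde r_k=nR+\mu-F$. Taylor's theorem and \eqref{wald} now give
\[
\E\|X_2^n\|^2\le nQ_2-(\Psi_x+\Psi_y)\omega\mu+\Psi_y\mu+O(\sqrt n)=nQ_2+O(\sqrt n).
\]
This proves the lower bound in (ii).

\subsection{The Critical Relay}
Let $\zeta\triangleq(n^{-1}\log n)^{1/9}$, and define $R$ by $\Pi(R)=Q_1-K_1^2\zeta^4$, where the constant $K_1$ is chosen below. Then $R=C-O(\zeta^4)$. Let $M_\ell\triangleq\lfloor\exp(Rb_\ell-4\sqrt{b_\ell\log n})\rfloor$ for non-final $\ell$. By \eqref{blockfacts}, the message carries at least
\[
nC-O\big(n\zeta^4+\sqrt{n\log n/\zeta}\big)=nC-O\big(n^{5/9}(\log n)^{4/9}\big)
\]
nats. With $S_k\triangleq N(e^{2(r_k+\zeta^2)}-1)$, the nodes send
\[
X_{1,k}=\sqrt{\Pi(R)}\,U_k^{(0)}+K_1\zeta^2U_k^{(1)},\qquad X_{2,k}=\big(\sqrt{S_k-\Pi(R)}-K_1\zeta^2\big)U_k^{(1)}.
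\]
At the end of block $\ell$, the relay subtracts layer $1$ and compares the first sum in \eqref{relaytest}, with $\Pi(R)$ in place of $\Pi_\ell^-$, to $\log M_\ell+3\log n$. By Markov's inequality and \eqref{conc}, false alarms and misses have probability $O(n^{-2})$.

There is a single state. By \eqref{conc}, w.o.p.\ the left side of \eqref{suffix} is at least
\[
\zeta^2(n-t)-\sqrt{n-t}\,\log n-\log^2n\ge-2\zeta^{-2}\log^2n\ge-\Gamma(t)/2.
\]

It remains to bound the relay's energy. We have $N(e^{2C}-1)=Q_1+Q_2$, $R\le C$ and $\sum_k(r_k-R)=0$. Hence $\frac1n\sum_kS_k\le Q_1+Q_2+K_2\zeta^2$, where $K_2$ does not depend on $K_1$. Since $S_k-\Pi(R)\to Q_2$ uniformly,
\[
\E X_{2,k}^2=S_k-Q_1+2K_1^2\zeta^4-2K_1\zeta^2\sqrt{S_k-\Pi(R)}\le S_k-Q_1-K_1\zeta^2\sqrt{Q_2}.
\]
Choosing $K_1=K_2/\sqrt{Q_2}$ gives $\E\|X_2^n\|^2\le nQ_2$. This proves the lower bound in (iii).

\subsection{The Strong Relay}
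Let $R\triangleq C$ and $V\triangleq\V(s,1)\le1/2$. Fix a constant $\zeta\in(0,1)$ such that $S\triangleq N(e^{2(C+\zeta)}-1)<Q_1+Q_2$. Then $S>Q_1$, $r_k=C+\zeta$ and $B=O(\log n)$. Put $m_\ell\triangleq n-t_{\ell-1}$, so that $b_\ell\ge\zeta m_\ell/K_0$. Let $\chi\triangleq\zeta/(20K_0)$, and let $J$ be the last index with $b_{J+1}\ge6(C+1)n/(\chi\log n)$. By \eqref{blockfacts}, $m_J=\Theta(n/\log n)$. Define the margins
\[
\Delta_\ell\triangleq\begin{cases}\sqrt{V\log n}\,(\sqrt{m_\ell}-\sqrt{m_{\ell+1}})&\text{if }\ell<J,\\ \sqrt{Vm_J\log n}+\sqrt n&\text{if }\ell=J,\\ 2\sqrt{b_\ell\log n}&\text{if }\ell>J,\end{cases}
\]
and let $M_\ell\triangleq\lfloor\exp(Cb_\ell-\Delta_\ell-5\log n)\rfloor$ for non-final $\ell$. By \eqref{blockfacts}, the message carries at least $nC-\sqrt{Vn\log n}-O(\sqrt n)$ nats.

\subsubsection{Encoding}
The source sends $X_{1,k}=\sqrt{Q_1}\,U_k^{(0)}$. Let $T_\ell(w)$ be the sum over block $\ell$ of
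\[
\log\frac{\phi_{N_2}(Y_{2,k}-\sqrt{Q_1}\,U_k^{(0)}(w))}{\phi_{N_2+Q_1}(Y_{2,k})}.
\]
At the end of block $\ell$, a prefix $w^\ell$ passes if $\sum_{i=j}^\ell(T_i(w)-\log M_i-4\log n)\ge0$ for all $j\le\ell$. Grouping incorrect prefixes by their first incorrect index, as in Lemma~\ref{destlemma}, shows that false alarms have probability at most $B^2n^{-3}$.

Normally the relay sends $\sqrt{S-Q_1}\,U_k^{(1)}$, using the prefix that passed at the end of the previous block. If no prefix passes at the end of some block $\ell<J$, this is not counted as a miss, and the relay enters \emph{rescue mode}. It is then silent up to time $t_J$, sends $\sqrt{n^\chi-Q_1}\,U_k^{(1)}$ in block $J+1$, and acts normally afterwards. A miss is a failure of the true prefix at the end of a block $\ell\ge J$.

\subsubsection{Probabilities of Rescue Mode and of a Miss}
Let $U$ be the true layer-$0$ codeword of block $\ell$, and let $G$ be the normalized noise $Z_2$ in that block. Then
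\[
T_\ell(W)\ge Cb_\ell-1+\eta_\ell,\qquad\eta_\ell\triangleq\frac{2\sqrt s\,\langle U,G\rangle-s(\|G\|^2-b_\ell)}{2(1+s)}.
\]
Given the codewords, the $\eta_\ell$ are independent and have the form in Lemma~\ref{tail} with $c=1/2$ and variance at most $Vb_\ell$. The true prefix passes at the end of block $\ell$ if $\sum_{i=j}^\ell(\eta_i+\Delta_i)\ge0$ for all $j\le\ell$.

For $\ell<J$ we have $\Delta_\ell\ge\frac12\sqrt{V\zeta b_\ell\log n/K_0}$. By Lemma~\ref{tail}, rescue mode has probability at most $Bn^{-(1-o(1))\zeta/(8K_0)}\le n^{-2\chi}$. This event is independent of layer $1$, so
\[
\E\|X_2^n\|^2\le n(S-Q_1)+n^{1-\chi}\le nQ_2.
\]

For $j\le J$, the margins telescope to $x_j\triangleq\sum_{i=j}^J\Delta_i=\sqrt{Vm_j\log n}+\sqrt n$. We have $x_j/m_j=O(n^{-1/3})$ and $x_j^2/(2Vm_j)\ge\frac12\log n+\sqrt{\log n}$. Lemma~\ref{tail} gives
\[
\Pr\Big\{\sum_{i=j}^J\eta_i<-x_j\Big\}\le n^{-1/2}e^{-(1-o(1))\sqrt{\log n}}.
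\]
It also gives $\Pr\{\eta_\ell<-\Delta_\ell\}\le n^{-3}$ for $\ell>J$. Since $B=O(\log n)$, a miss has probability $o(n^{-1/2})$.

\subsubsection{Error Probability at the Destination}
There are two states. The normal state has coefficients $(\sqrt{Q_1},\sqrt{S-Q_1},0)$ throughout. The rescue state has zero coefficients, and hence zero scores, up to time $t_J$. It has coefficients $(\sqrt{Q_1},\sqrt{n^\chi-Q_1},0)$ in block $J+1$ and the normal ones afterwards.

Fix either state, and suppose for the moment that the relay always follows it and that the codewords are unconditioned. The left side of \eqref{suffix} then has non-negative mean at every block boundary, because $b_{J+1}\C(n^\chi/N)\ge2(C+1)n$. Since $\Gamma(t)\ge\max\{\sqrt n,\zeta(n-t)\}$, the bound \eqref{conc} shows that \eqref{suffix} fails with probability $e^{-\Omega(\sqrt n)}$. Conditioning the $B$ true codewords multiplies this by at most $n^B=e^{O(\log^2n)}$. A union bound over the two states and Lemma~\ref{destlemma} prove the lower bound in (i).

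\section{Converse Proof of Theorem~\ref{main}}\label{secConv}
Fix an $(n,M,P_1,P_2,\varepsilon)$-code. Put $g\triangleq2(1+s)$, $G_i\triangleq Z_i^n/\sqrt{N_i}$, and
\[
A_2\triangleq(X_1^n-\kappa X_2^n)/\sqrt{N_2},\qquad A_3\triangleq(X_1^n+X_2^n)/\sqrt N.
\]
Expanding the Gaussian densities gives
\begin{align}
g(\imath_2-nC)&=\|A_2\|^2-ns+2\langle A_2,G_2\rangle-s(\|G_2\|^2-n),\label{i2}\\
g(\imath_3-nC)&=\|A_3\|^2-ns+2\sqrt{1-\nu}\,\langle A_3,G_2\rangle-s(1-\nu)(\|G_2\|^2-n)+\Xi,\label{i3}
\end{align}
where
\[
\Xi\triangleq2\sqrt\nu\,\langle A_3-s\sqrt{1-\nu}\,G_2,\,G_3\rangle-s\nu(\|G_3\|^2-n).
\]

\subsection{The Strong Relay: Reducing to the First Hop}
By~\cite[Th.~1]{YCDP}, a code for $m$ uses of the complex Gaussian channel with expected signal-to-noise ratio at most $(1-\varepsilon)s$ and average error probability at most $\varepsilon$ satisfies
\[
\log M\le m\log(1+s)-\sqrt{\frac{s(s+2)}{(1+s)^2}\,m\log m}+O(\sqrt m).
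\]
A receiver that observes $Y_2^n$ can simulate $Y_3^n$, and its randomness can be fixed without increasing the error probability. Pairing real symbols and taking $m=\lceil n/2\rceil$ gives the upper bound in (i).

\subsection{The Weak Relay: Conditioning on What the Relay Knows}
Let $\mu\triangleq\sqrt{\V(s,\nu)\,n\log n}$ and $\Delta\triangleq\max\{nC-\log M,0\}+\log n$. We must show that $\Delta\ge\omega\mu-O(\sqrt n)$, so we may assume that $\Delta\le\omega\mu$. The definition of $\omega$ cancels the cross term in
\[
\mathcal E\triangleq(1-\omega)\|A_2\|^2+\omega\|A_3\|^2=\frac{(1+\kappa)(\|X_1^n\|^2+\kappa\|X_2^n\|^2)}{N_2+\kappa N}.
\]
By \eqref{kappa}, $(1+\kappa)(Q_1+\kappa Q_2)=s(N_2+\kappa N)$. Hence $\E\mathcal E\le(1-\varepsilon)ns$. Let
\[
\mathcal R\triangleq(2+s)\big(|\langle A_2,G_2\rangle|+|\langle A_3,G_2\rangle|+\big|\|G_2\|^2-n\big|\big).
\]
The inputs at time $k$ are independent of the noise at time $k$, so each inner product is a sum of martingale differences with second moment $O(n)$. Thus $\E\mathcal R=O(\sqrt n)$.

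Let $p\triangleq\Pr\{\min(\imath_2,\imath_3)\ge nC-\Delta\mid W,Z_2^n\}$. By Lemma~\ref{meta}, $\E p\ge1-\varepsilon-2/n$. Put $H\triangleq ns-g\Delta+g\omega\mu$, so that $ns\le H\le ns+o(n)$. We claim that, for some constant $K\ge1$ and every value of $(W,Z_2^n)$,
\begin{equation}
\mathcal E+K(\mathcal R+\sqrt n)\ge pH. \label{claim}
\end{equation}
Taking expectations in \eqref{claim} gives $H\le ns+O(\sqrt n)$, which is the upper bound in (ii).

The claim is trivial if $p\le n^{-1/2}$ or $\mathcal E+\mathcal R\ge H$, so assume neither. The conditional variance of $\Xi$ is
\[
v\triangleq4\nu\|A_3-s\sqrt{1-\nu}\,G_2\|^2+2s^2\nu^2n=\Theta(n).
\]
Define $x$ by $\sqrt v\,x=\|A_3\|^2-ns+\mathcal R+g\Delta$. By \eqref{i3}, $p\le\Pr\{\Xi\ge-\sqrt v\,x\mid W,Z_2^n\}$. After a rotation of $G_3$, the variable $\Xi$ is a sum of $n$ i.i.d.\ terms, so the Berry--Esseen theorem gives $p\le\Phi(x)+O(n^{-1/2})$. The variable $\imath_2$ is determined by $(W,Z_2^n)$ and $p>0$, so \eqref{i2} gives $\|A_2\|^2\ge ns-\mathcal R-g\Delta$. Therefore
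\begin{equation}
\mathcal E+\mathcal R\ge ns-g\Delta+\omega\sqrt v\,x. \label{energy}
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item If $x\le0$, then $p>n^{-1/2}$ and Chebyshev's inequality give $x\ge-n^{1/4}$. The right side of \eqref{energy} is $ns-o(n)$, while $p\le\frac12+o(1)$. So \eqref{claim} holds.
\item If $0<x<\sqrt{\log n}-1$, then $1-p\ge\Phi(1-\sqrt{\log n})-O(n^{-1/2})\ge n^{-1/2}\log n$. Hence $pH\le H-s\sqrt n\log n\le ns-g\Delta$, and \eqref{claim} follows from \eqref{energy}.
\item If $x\ge\sqrt{\log n}-1$, then $\|A_3\|^2\ge ns-\mathcal R-g\Delta$. Expanding $v$ gives $v\ge g^2n\V(s,\nu)-O(\mathcal R+\Delta)$, and so $\sqrt v\ge g\sqrt{n\V(s,\nu)}-O((\mathcal R+\Delta)/\sqrt n)$. Hence $\sqrt v\,x\ge g\mu-O(\mathcal R+\sqrt n)$, and \eqref{claim} follows from \eqref{energy} and $p\le1$.
\end{enumerate}

\subsection{The Critical Relay: Passing to a Reliable Subcode}
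The rest of this section proves the upper bound in (iii). Let $\zeta\triangleq(n^{-1}\log n)^{1/9}$ and $\Delta\triangleq c_0n\zeta^4$ with $c_0\in(0,1]$. Suppose that $\log M\ge nC-\Delta$. We will reach a contradiction when $c_0$ is small. Implied constants do not depend on $c_0$, although the threshold on $n$ may.

Here $\kappa=0$, so $A_2$ is a function of $W$. Call a message \emph{active} if $\|A_2\|^2\ge ns-2g\Delta$, and let $a$ be the fraction of active messages. Since $\Delta^2/n$ is much larger than $\log n$, equation \eqref{i2} and Lemma~\ref{tail} show that an inactive message has $\imath_2\ge\log M-\log n$ with probability at most $1/n$. By Lemma~\ref{meta}, the probability that $W$ is active and correctly decoded is at least $1-\varepsilon-2/n$. The source's power constraint gives $a\le1-\varepsilon+O(\Delta/n)$.

From now on, condition on $W$ being active. The error probability is then $O(\Delta/n)$, and $\E\|X_i^n\|^2\le nP_i/a\le nQ_i+O(1)$. Fano's inequality yields
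\begin{equation}
I(W;Y_2^n)\ge I(W;Y_3^n)\ge nC-O(\Delta). \label{fano}
\end{equation}

\subsection{Bounding the Relay's Backlog}
Let $v_2\triangleq N_2(1+s)=Q_1+N_2$ and $v_3\triangleq N(1+s)=Q_1+Q_2+N$. For $i\in\{2,3\}$, define
\[
D_i(t)\triangleq D(p_{Y_i^t}\|\phi_{v_i}),\qquad e_i(t)\triangleq\frac{\E\|Y_i^t\|^2}{v_i}-t,\qquad\Lambda(t)\triangleq h(Y_3^t|W)-\frac t2\log(2\pi eN).
\]
The functions $D_2$, $D_3$ and $\Lambda$ are non-negative and non-decreasing, and
\begin{equation}
I(W;Y_2^t)=tC+\tfrac12e_2(t)-D_2(t),\qquad I(W;Y_3^t)=tC+\tfrac12e_3(t)-D_3(t)-\Lambda(t). \label{ident}
\end{equation}
Since $e_2(n)\le O(1)$, \eqref{fano} gives $D_2(n)=O(\Delta)$. The chain rule and Lemma~\ref{div}(c) give $\sum_k\E[(\E[Y_{2,k}|Y_2^{k-1}])^2]\le2v_2D_2(n)$. By the Cauchy--Schwarz inequality,
\[
\sum_k\E[X_{1,k}X_{2,k}]=\sum_k\E\big[X_{2,k}\,\E[Y_{2,k}|Y_2^{k-1}]\big]=O(\sqrt{n\Delta})=O(n\zeta^2).
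\]
Thus $e_3(n)\le O(n\zeta^2)$, and \eqref{fano} gives $D_3(n)+\Lambda(n)=O(n\zeta^2)$. By Lemma~\ref{div}(c), $|e_i(t)|=O(\sqrt{tD_i(t)}+D_i(t))=O(n\zeta)$ for all $t$.

Define the \emph{backlog}
\[
\beta_t\triangleq\log\frac{p(W|Y_2^t)}{p(W|Y_3^t)}.
\]
Since $W$, $Y_2^t$, $Y_3^t$ form a Markov chain, $\E e^{-\beta_t}\le1$. Also $\E\beta_t=I(W;Y_2^t)-I(W;Y_3^t)$. By \eqref{ident} and Lemma~\ref{div}(b), there is a constant $K_3$ such that $\E|\beta_t|\le K_3n\zeta$ for all $t$. Set
\[
K_4\triangleq\frac{32N_2}\nu,\qquad\delta\triangleq\frac{sN_2}{4(1+s)(K_4+33N_2)},\qquad L\triangleq\Big\lceil\frac{K_3n\zeta}{\delta^2}\Big\rceil.
\]
Among $\lfloor n/L\rfloor$ disjoint windows of length $L$, Markov's inequality provides one, $(t,t+L]$, over which the increments $d_2,d_3,\lambda$ of $D_2,D_3,\Lambda$ satisfy
\begin{equation}
d_2=O(c_0\zeta^4L),\qquad d_3+\lambda=O(\zeta^2L). \label{window}
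\end{equation}
Moreover, $\Pr\{\beta_t>\delta L\}\le\delta$.

Write $\bX,\bY_i,\bZ_i$ for the restrictions of $X_1^n,Y_i^n,Z_i^n$ to this window. Put $\bZ\triangleq\bZ_2+\bZ_3$ and $\tilde\bZ\triangleq\nu\bZ_2-(1-\nu)\bZ_3$. These two vectors are independent, and $\tilde\bZ$ has density $\phi_{\nu N_2}$. Let $\mathcal P\triangleq(W,Y_2^t,Y_3^t)$. Given $(\mathcal P,\tilde\bZ)$, each entry of $\bY_3$ is the corresponding entry of $\bZ$ plus a function of the earlier entries of $\bY_3$. Hence $p(\bY_3|\mathcal P,\tilde\bZ)=\phi_N(\bZ)$. Define
\[
\Theta_0\triangleq\log\frac{\phi_N(\bZ)}{p(\bY_3|W,Y_3^t)},\qquad\Theta_i\triangleq\log\frac{p(\bY_i|Y_i^t)}{\phi_{v_i}(\bY_i)}\quad(i\in\{2,3\}).
\]
These have means $\lambda$, $d_2$ and $d_3$, and each satisfies $\E e^{-\Theta}\le1$. By Bayes' rule,
\[
\beta_{t+L}-\beta_t=\Theta_0-\Theta_2+\Theta_3+\frac12\Big(\frac{\|\bY_2\|^2}{v_2}-\frac{\|\bZ_2\|^2}{N_2}-\frac{\|\bY_3\|^2}{v_3}+\frac{\|\bZ\|^2}N\Big).
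\]
By Lemma~\ref{div}(b) and \eqref{window}, each $|\Theta|$ exceeds $\delta L/5$ with probability $O(\zeta^2)$. Each of the four normalized squared norms deviates from $L$ by more than $\delta L/5$ with probability $O(\zeta^2)$. For the noises this follows from Lemma~\ref{tail}. For the outputs it follows from Lemmas~\ref{tail} and~\ref{div}(a), since $D(p_{\bY_i}\|\phi_{v_i})\le d_i$. Consequently, the event $\mathcal H\triangleq\{\beta_{t+L}\le2\delta L,\ \Theta_0\le\delta L\}$ satisfies
\begin{equation}
\Pr\{\beta_t\le\delta L,\ \mathcal H^c\}=O(\zeta^2). \label{good}
\end{equation}

\subsection{Turning a Small Backlog into an Estimate of the Codeword}
The event $\mathcal H$ is determined by $W$ and $\mathcal O\triangleq(Y_2^{t+L},Y_3^{t+L})$. Let $W'$ be a conditionally independent copy of $W$ given $\mathcal O$, and use primes for quantities computed from $(W',\mathcal O)$. We first show that
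\begin{equation}
\Pr\{\mathcal H,\ \mathcal H',\ \|\bX-\bX'\|^2>K_4\delta L\}\le2e^{-\delta L}. \label{pair}
\end{equation}
The vector $\bZ_3$ is determined by $\mathcal O$, so $\tilde\bZ'=\tilde\bZ+\nu(\bX-\bX')$. The event in \eqref{pair} is symmetric in $W$ and $W'$. At the cost of a factor $2$, we may therefore add the condition $\|\tilde\bZ'\|\le\|\tilde\bZ\|$, which is
\begin{equation}
\langle\tilde\bZ,\bX'-\bX\rangle\ge\tfrac\nu2\|\bX-\bX'\|^2. \label{half}
\end{equation}
On $\mathcal H\cap\mathcal H'$, the joint law of $(\mathcal P,\tilde\bZ,\bY_3,W')$ satisfies
\[
p(\mathcal P)\,\phi_{\nu N_2}(\tilde\bZ)\,\phi_N(\bZ)\,p(W'|Y_2^{t+L})\le e^{3\delta L}\,p(\mathcal P)\,\phi_{\nu N_2}(\tilde\bZ)\,p(\bY_3|W,Y_3^t)\,p(W'|Y_3^{t+L}).
\]
Apart from the factor $e^{3\delta L}$, the right side is a probability law under which $\tilde\bZ$ is independent of $(W,W')$. Under that law, given $(W,W')$ with $\|\bX-\bX'\|^2>K_4\delta L$, the event \eqref{half} has probability at most $\exp(-\nu\|\bX-\bX'\|^2/(8N_2))\le e^{-4\delta L}$. This proves \eqref{pair}.

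Let $f$ be the conditional probability of the event in \eqref{pair} given $\mathcal O$, and let $q\triangleq\Pr\{\mathcal H|\mathcal O\}$. Averaging over the values of $W'$ that satisfy $\mathcal H'$ shows that some codeword segment $\hat\bX=\hat\bX(\mathcal O)$ has
\[
\Pr\{\mathcal H,\ \|\bX-\hat\bX\|^2>K_4\delta L\mid\mathcal O\}\le\min\{q,f/q\}\le\sqrt f.
\]
(If $q=0$, any choice works.) Combining this with \eqref{good}, \eqref{pair} and Jensen's inequality gives
\begin{equation}
\Pr\{\beta_t\le\delta L,\ \|\bX-\hat\bX\|^2>K_4\delta L\}=O(\zeta^2). \label{estimate}
\end{equation}

\subsection{Showing That the Estimate Costs Rate}
Let $\eta\triangleq\frac13\sqrt{(\log n)/L}=\Theta(\zeta^4)$. Let $\Pr^*$ be the law obtained by raising the variance of the entries of $\bZ_2$ to $N_2(1+\eta)$, with the functions $\beta_t$ and $\hat\bX$ unchanged. The likelihood ratio has second moment
\[
\E\big[(\mathrm d\Pr^*/\mathrm d\Pr)^2\big]=(1-\eta^2)^{-L/2}\le e^{\eta^2L}=n^{1/9}.
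\]
Since $\zeta^2n^{1/9}\to0$, the Cauchy--Schwarz inequality shows that the event in \eqref{estimate} has $\Pr^*$-probability $o(1)$. The law of $\beta_t$ is unchanged, so
\[
\Pr^*\{\|\bX-\hat\bX\|^2>K_4\delta L\}\le2\delta.
\]

Project $\hat\bX$ onto the ball of radius $2\sqrt{N_2L}$ about $\bY_2$. When $\|\bZ_2\|\le2\sqrt{N_2L}$, the ball contains $\bX$, so the squared error is at most $\min\{\|\bX-\hat\bX\|^2,16N_2L\}$. Otherwise it is at most $4\|\bZ_2\|^2$, which contributes $o(1)$ in expectation. The outputs $Y_3^{t+L}$ can be simulated from $Y_2^{t+L}$. Hence the minimum mean-square error of $\bX$ given $Y_2^{t+L}$ under $\Pr^*$ satisfies
\[
\mathrm{mmse}^*\le(K_4+33N_2)\delta L=\frac{sN_2L}{4(1+s)}.
\]

Let $I$ and $I^*$ be the values of $I(\bX;\bY_2|Y_2^t)$ under $\Pr$ and $\Pr^*$. In a Gaussian channel, the derivative of the mutual information with respect to the inverse noise variance is half the minimum mean-square error~\cite{GSV}, and this error is non-increasing in the inverse noise variance. Applying this conditionally on $Y_2^t$ gives
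\begin{equation}
I-I^*\le\frac\eta{2N_2}\,\mathrm{mmse}^*\le\frac{s\eta L}{8(1+s)}. \label{immse}
\end{equation}
Let $u\triangleq\E\|\bX\|^2/(LN_2)$. Since $d_2=o(L)$, Lemma~\ref{div}(c) gives $u\to s$. By the first identity in \eqref{ident} and the concavity of $\C$,
\[
I=L\C(s)+\frac{L(u-s)}{2(1+s)}-d_2\ge L\C(u)-d_2.
\]
On the other hand, $I^*\le L\C(u/(1+\eta))$. Together with \eqref{immse}, these bounds give
\[
d_2\ge\eta L\Big(\frac s{2(1+s)}-o(1)\Big)-\frac{s\eta L}{8(1+s)}\ge\frac{s\eta L}{4(1+s)}=\Omega(\zeta^4L).
\]
This contradicts \eqref{window} if $c_0$ is small enough. Since $n\zeta^4=n^{5/9}(\log n)^{4/9}$, the upper bound in (iii) follows, and the proof of Theorem~\ref{main} is complete.

\appendices
\section{Derivation of~\eqref{blockfacts}}\label{appA}
The function $\Gamma$ is $1$-Lipschitz and at least $\sqrt n$, and $K_0\ge20$. A block other than the last has length between $\Gamma(t_{\ell-1})/K_0$ and $1.01\,\Gamma(t_{\ell-1})/K_0$, so $\Gamma$ changes by less than $6\%$ across it. The last block absorbs less than one further block. Its length is therefore at most $2.1\,\Gamma(t_{B-1})/K_0$, and $\Gamma$ changes by less than $11\%$ across it. This gives the bounds on $b_\ell$ and $b_{\ell+1}$. Summing over times instead of blocks then gives
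\[
B\le2K_0\sum_{k=1}^n\frac1{\Gamma(k)},\qquad\sum_{\ell>j}\sqrt{b_\ell}\le\sqrt{2K_0}\sum_{k>t_j}\frac1{\sqrt{\Gamma(k)}}.
\]
The remaining two estimates follow from $\Gamma(k)\ge\zeta(d(k)+1)$.

\section{Partial Derivatives of $\Psi$}\label{appB}
At $(C,C)$, equation \eqref{kappa} shows that the two square roots in $\Psi$ equal $(1+\kappa)\sqrt{Q_2}$ and $\kappa\sqrt{Q_2}$. Both are positive, so $\Psi$ is smooth there and $\Psi(C,C)=Q_2$. Since $e^{2C}=1+s$,
\[
\Psi_x=2N_2(1+s)\Big(\frac1\kappa-\frac1{1+\kappa}\Big)=\frac{2N_2(1+s)}{\kappa(1+\kappa)},\qquad\Psi_y=\frac{2N(1+s)}{1+\kappa}.
\]
Hence $\Psi_y/(\Psi_x+\Psi_y)=\kappa N/(N_2+\kappa N)=\omega$.

\end{document}
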